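\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sm}{\mathcal S}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\Pfc}{\mathcal P_{fc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Set}{\mathbb{S}\mathrm{et}}
\newcommand{\EM}[1]{\mathbb{EM}(#1)}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ch}[1]{\mathfrak c(#1)}
\DeclareMathOperator{\supp}{supp}

\title{Weak Distributive Laws via Minkowski Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
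Bonchi and Santamaria proved that, over a positive semifield, the canonical
weak distributive law $\delta$ of the powerset monad over the semimodule monad
is a convex closure. We prove their theorem in a few lines, by reading $\delta$
as a Minkowski sum of simplices. The argument has no case analysis, does not
need commutativity, and identifies exactly the semirings for which the formula
holds. It also gives short derivations of the weak lifting, of the monad of
convex subsets of the free semimodule, and of its algebraic presentation.
\end{abstract}

\maketitle

\section*{Introduction}

Systems that both choose between alternatives and attach weights to them are
commonly modelled by convex sets. To see why, suppose that a resource of size
$\lambda$ may be spent freely on the elements of a set $A$. The extreme way of
spending it is to put everything on one element. Every other way is an average
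of extreme ones, so the possible outcomes form a simplex. When several resources
are spent independently, their outcomes are added, and one obtains a
\emph{Minkowski sum} of simplices.

Bonchi and Santamaria~\cite{BS21,BS22} gave a categorical account of this kind
of convexity. They combine the powerset monad $\Pw$ with the monad $\Sm$ of
semimodules over a semiring $S$, using the canonical weak distributive law
$\delta\colon\Sm\Pw\to\Pw\Sm$ in the sense of Garner~\cite{Gar20}. Their key
result \cite[Theorem~3.5]{BS22} concerns positive semifields, such as the
Booleans and the non-negative reals. It says that $\delta_X(\Phi)$ is the convex
closure of the set $\ch\Phi$ of weightings obtained by choosing one element from
each set in the support of $\Phi$.

The proof in~\cite{BS22} takes several pages. After three degenerate cases, it
enumerates the choice functions and gives each a quotient of products as its
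coefficient. It then checks these coefficients by an auxiliary distributivity
lemma and by rearranging nested sums, taking into account that different choices
may produce the same weighting. The opposite inclusion is a separate computation.

We show that these coefficients are not needed. Let $B_A$ be the set of
weightings that put the whole weight $\Phi(A)$ on a single element of $A$.
Our proof (Theorem~\ref{thm:main}) is the chain of equalities
\[
  \delta_X(\Phi)
  \;=\;\sum_{A\in\supp\Phi}\cl{B_A}
  \;=\;\cl{\sum_{A\in\supp\Phi}B_A}
  \;=\;\cl{\ch\Phi}.
\]
The first says that the sets $A$ are treated independently, each contributing a
simplex. The last is the definition of $\ch\Phi$. The middle one says that convex
closure commutes with Minkowski sums. This is classical for real vector
spaces~\cite[\S1.1]{Sch14}, and we prove it in three lines for any semiring.

The proof divides only once. This lets us replace the hypothesis on $S$ by a
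necessary and sufficient one (Proposition~\ref{prop:sharp}), which also covers
the Viterbi and fuzzy semirings. In Sections~\ref{sec:lifting}
and~\ref{sec:composite} we recover from the same chain of equalities the weak
lifting, the composite monad and the two presentations found in~\cite{BS22}.
No result of~\cite{BS21,BS22} is used. A reader interested only in the main
theorem needs just the definitions of Section~\ref{sec:monads} and the first half
of Section~\ref{sec:law}.

\subsection*{Notation}
We write $f[A]$ for the direct image of $A$ along $f$, and $\EM T$ for the
category of algebras of a monad $T$. Semirings need not be commutative, and
semimodules are left semimodules. We assume $0\neq1$ in $S$; otherwise $\Sm X$ is
a singleton, and both sides of the main theorem equal it.

\section{Weak Distributive Laws}\label{sec:wdl}

We need the theory of~\cite{Gar20} only for the powerset monad, whose unit
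$\eta^\Pw$ forms singletons and whose multiplication $\mu^\Pw$ forms unions.

\begin{defi}
Let $T$ be a monad on $\Set$. A \emph{weak distributive law} of $\Pw$ over $T$ is
a natural transformation $\delta\colon T\Pw\to\Pw T$ satisfying
\begin{align}
  \delta\circ T\eta^\Pw&=\eta^\Pw T,\label{eq:W1}\\
  \delta\circ \mu^T\Pw&=\Pw\mu^T\circ\delta T\circ T\delta,\label{eq:W2}\\
  \delta\circ T\mu^\Pw&=\mu^\Pw T\circ\Pw\delta\circ\delta\Pw.\label{eq:W3}
\end{align}
\end{defi}

Such a law determines a monad $\tilde\Pw$ on $\EM T$, its \emph{weak lifting}
\cite[Proposition~13]{Gar20}. For an algebra $(M,a)$, the map
\[
  e=\Pw a\circ\delta_M\circ\eta^T_{\Pw M}\colon\Pw M\to\Pw M
\]
is idempotent. Factor it as $\iota\circ\pi$, where $\iota$ is the inclusion of its
image $Y$. Then
\begin{equation}\label{eq:recipe}
\begin{aligned}
  \tilde\Pw(M,a)&=(Y,\ \pi\circ\Pw a\circ\delta_M\circ T\iota), &
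  \tilde\Pw f&=\pi\circ\Pw f\circ\iota,\\
  \eta^{\tilde\Pw}&=\pi\circ\eta^\Pw, &
  \mu^{\tilde\Pw}&=\pi\circ\mu^\Pw\circ\Pw\iota\circ\iota.
\end{aligned}
\end{equation}
The \emph{composite monad} is the one induced on $\Set$ by the adjunctions
$\Set\rightleftarrows\EM T\rightleftarrows\EM{\tilde\Pw}$. It sends $X$ to the
carrier of $\tilde\Pw(TX,\mu^T_X)$. If $\alpha$ is the structure map of this
algebra, the unit and multiplication at $X$ are $\eta^{\tilde\Pw}\circ\eta^T_X$
and $\mu^{\tilde\Pw}\circ\tilde\Pw\alpha$.

\section{The Semimodule Monad and Convex Subsets}\label{sec:monads}

A semiring $S$ is \emph{positive} if $a+b=0$ implies $a=b=0$. It is a
\emph{semifield} if its non-zero elements have two-sided inverses.

\subsection{The Monad \texorpdfstring{$\Sm$}{S}}
The set $\Sm X$ of finitely supported functions $X\to S$ is the free semimodule
on the Dirac functions $\Delta_x$, for $x\in X$. The map $\Sm f$ is the linear map
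with $\Delta_x\mapsto\Delta_{f(x)}$, the unit is $x\mapsto\Delta_x$, and the
multiplication is the linear map with $\Delta_\varphi\mapsto\varphi$. Algebras
for $\Sm$ are semimodules $M$, the structure map $\Sm M\to M$ being the linear
map with $\Delta_m\mapsto m$. The \emph{mass} of $\varphi\in\Sm X$ is
$|\varphi|=\sum_x\varphi(x)$; it is linear in $\varphi$.

The \emph{canonical} candidate for a weak distributive law is obtained by
applying the Barr extension~\cite{Bar70} of $\Sm$ to the membership relation
${\ni_X}=\{(A,x)\mid x\in A\subseteq X\}$. Explicitly, for $\Phi\in\Sm\Pw X$, the
set $\delta_X(\Phi)$ consists of those $\varphi\in\Sm X$ for which some
$\psi\in\Sm(\ni_X)$ satisfies
\begin{equation}\label{eq:delta}
  \Phi(A)=\sum_{x\in A}\psi(A,x)\quad(A\subseteq X),\qquad
  \varphi(x)=\sum_{A\ni x}\psi(A,x)\quad(x\in X).
\end{equation}
This is the $\delta$ of~\cite{BS22}. The definition makes sense for every
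semiring. We check the axioms for positive semifields in
Proposition~\ref{prop:wdl}.

\subsection{Convex Subsets}
For a subset $B$ of a semimodule, the \emph{convex closure} of $B$ is
\[
  \cl B=\Bigl\{\sum_{j=1}^n t_jb_j\Bigm| n\in\mathbb N,\ b_j\in B,\ t_j\in S,\
  \sum_{j=1}^n t_j=1\Bigr\},
\]
and $B$ is \emph{convex} if $\cl B=B$. A convex combination of convex
combinations is again one, so $\cl B$ is the least convex set containing $B$.
Singletons and $\emptyset$ are convex, and $f[\cl B]=\cl{f[B]}$ for linear $f$.
The \emph{Minkowski sum} of two subsets is $B+C=\{b+c\mid b\in B,\ c\in C\}$.
The sum of the empty family of subsets is $\{0\}$.

\section{The Canonical Law as a Convex Closure}\label{sec:law}

For $\Phi\in\Sm\Pw X$, the weightings that arise from choice functions form the set
\[
  \ch\Phi=\Bigl\{\sum_{A\in\supp\Phi}\Phi(A)\,\Delta_{u(A)}\Bigm|
  u\colon\supp\Phi\to X,\ u(A)\in A\text{ for all }A\Bigr\}.
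\]

\begin{thm}[{\cite[Theorem~3.5]{BS22}}]\label{thm:main}
If $S$ is a positive semifield, then $\delta_X(\Phi)=\cl{\ch\Phi}$ for every set
$X$ and every $\Phi\in\Sm\Pw X$.
\end{thm}

\begin{exa}
Over $\mathbb R^+$, let $\Phi=2\Delta_{\{x,y\}}+3\Delta_{\{y,z\}}$. Sharing the
weight $2$ between $x$ and $y$ gives the segment from $2\Delta_x$ to $2\Delta_y$.
Sharing $3$ between $y$ and $z$ gives the segment from $3\Delta_y$ to $3\Delta_z$.
The sum of the two segments is the parallelogram $\delta_X(\Phi)$. Its four
vertices are the sums of endpoints, that is, the elements of $\ch\Phi$.
\end{exa}

\begin{lem}\label{lem:sum}
In a semimodule over any semiring, $\cl{B+C}=\cl B+\cl C$.
\end{lem}

\begin{proof}
The identity $\sum_jt_j(b_j+c_j)=\sum_jt_jb_j+\sum_jt_jc_j$ gives the inclusion
$\subseteq$. If $\sum_jt_j=1$, then $(\sum_jt_jb_j)+c=\sum_jt_j(b_j+c)$, so
$\cl B+C\subseteq\cl{B+C}$. Using this once for each summand, we get
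$\cl B+\cl C\subseteq\cl{B+\cl C}\subseteq\cl{B+C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A\in\supp\Phi$ put $\lambda_A=\Phi(A)$ and
$B_A=\{\lambda_A\Delta_x\mid x\in A\}$, so that $\ch\Phi=\sum_AB_A$. We have
\begin{equation}\label{eq:simplex}
  \cl{B_A}=\{\rho\in\Sm X\mid\supp\rho\subseteq A,\ |\rho|=\lambda_A\}.
\end{equation}
Indeed, the right-hand side is convex and contains $B_A$, and each of its
elements is a convex combination
$\rho=\sum_{x\in\supp\rho}\bigl(\rho(x)\lambda_A^{-1}\bigr)\cdot\lambda_A\Delta_x$.

Now regard $\psi\in\Sm(\ni_X)$ as the family of its rows $\psi(A,-)\in\Sm X$,
the row $A$ being supported in $A$. Conditions~\eqref{eq:delta} say that the row
$A$ has mass $\Phi(A)$ and that $\varphi$ is the sum of the rows. By positivity,
the rows with $\Phi(A)=0$ vanish. The finitely many others range independently
over the sets~\eqref{eq:simplex}. Hence, by Lemma~\ref{lem:sum},
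\begin{equation}\label{eq:chain}
  \delta_X(\Phi)=\sum_{A\in\supp\Phi}\cl{B_A}
  =\cl{\sum_{A\in\supp\Phi}B_A}=\cl{\ch\Phi}.\qedhere
\end{equation}
\end{proof}

\begin{rem}
The degenerate cases are included. If $\Phi=0$, the sums in~\eqref{eq:chain} have
no terms and equal $\{0\}$. If $\emptyset\in\supp\Phi$, one summand is empty, and
so are the sums. The sets $A$ may be infinite and may overlap. No two scalars
have been interchanged.
\end{rem}

The proof shows what is really required of $S$: one must be able to normalise
weights.

\begin{prop}\label{prop:sharp}
For a semiring $S$, the equality $\delta_X(\Phi)=\cl{\ch\Phi}$ holds for all $X$
and $\Phi$ if and only if, for all $a,b\in S$, there are $s,t\in S$ with
\begin{equation}\label{eq:N}
  s+t=1,\qquad s(a+b)=a,\qquad t(a+b)=b.\tag{N}
\end{equation}
\end{prop}

\begin{proof}
For necessity, take $X=\{x,y\}$, $\lambda=a+b$ and $\Phi=\lambda\Delta_X$. Then
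$a\Delta_x+b\Delta_y$ lies in $\delta_X(\Phi)$, while the elements of
$\cl{\ch\Phi}$ are the $s\lambda\Delta_x+t\lambda\Delta_y$ with $s+t=1$.

For sufficiency, note that \eqref{eq:N} implies positivity. The only other
property used in Theorem~\ref{thm:main}, namely in~\eqref{eq:simplex}, is this:
if $a_1+\dots+a_n=\lambda$ with $n\geq1$, then $a_i=t_i\lambda$ for some $t_i$
summing to $1$. This is clear for $n=1$. For $n>1$, put $b=a_2+\dots+a_n$ and
choose $s,t$ for the pair $a_1,b$. By induction, $a_i=r_ib$ for $i\ge2$, with the
$r_i$ summing to $1$. Take $t_1=s$ and $t_i=r_it$ for $i\geq2$.
\end{proof}

\begin{exa}\label{ex:N}
The Viterbi semiring $([0,1],\max,\cdot)$ and the fuzzy semiring
$([0,1],\max,\min)$ satisfy~\eqref{eq:N}, although they are not semifields. For
$a\geq b$, take $s=1$ in both. Take $t=b/a$ in the former ($t=0$ if $a=0$) and
$t=b$ in the latter. In $\mathbb N$, the condition fails at $a=b=1$; that the
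formula fails for $\mathbb N$ was observed in~\cite{BS22}.
\end{exa}

\section{The Weak Lifting of \texorpdfstring{$\Pw$}{P} to Semimodules}
\label{sec:lifting}

From now on $S$ is a positive semifield. For a semimodule $M$, let $\Pc M$ be the
set of its convex subsets. For $B\subseteq M$ put
$\lambda B=\{\lambda b\mid b\in B\}$ if $\lambda\neq0$, and $0B=\{0\}$, even when
$B$ is empty. These operations are those of Jacobs~\cite{Jac08}, extended to the
empty set as in~\cite{BS22}.

\begin{thm}[{\cite[Theorem~4.1]{BS22}}]\label{thm:lift}
The weak lifting determined by $\delta$ sends $M$ to $\Pc M$, with the Minkowski
sum and the scalar multiplication above. It acts on linear maps by direct image,
its unit forms singletons and its multiplication forms unions. The map $\iota$
is the inclusion and $\pi$ is the convex closure.
\end{thm}

We first collect the elementary properties of these operations.

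\begin{lem}\label{lem:Pc}
Let $M$ be a semimodule.
\begin{enumerate}
\item $\cl{\lambda B}=\lambda\cl B$ for all $B\subseteq M$ and $\lambda\in S$.
\item $\Pc M$ is a semimodule. The singleton map $M\to\Pc M$ is linear, and so is
  the direct image map $\Pc M\to\Pc M'$ of a linear map $M\to M'$.
\item For $\cA\subseteq\Pc M$ we have $\bigcup\cl\cA=\cl{\bigcup\cA}$, the first
  closure being taken in $\Pc M$. Union is a linear map $\Pc\Pc M\to\Pc M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is trivial for $\lambda=0$. Otherwise
$\sum_jt_j\lambda b_j=\lambda\sum_j(\lambda^{-1}t_j\lambda)b_j$, and conjugation by
$\lambda$ permutes the families that sum to $1$.

(2) By (1) and Lemma~\ref{lem:sum}, the operations preserve convexity. Since $S$
has no zero divisors, $(\kappa\lambda)A=\kappa(\lambda A)$. The only other claim
that is not immediate is $\kappa A+\lambda A\subseteq(\kappa+\lambda)A$ for
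$\kappa,\lambda\neq0$. Here $\nu=\kappa+\lambda\neq0$ by positivity, and for
$a,b\in A$ we have
$\kappa a+\lambda b=\nu(\nu^{-1}\kappa a+\nu^{-1}\lambda b)\in\nu A$ by convexity.

(3) Terms with coefficient $0$ can be dropped from convex combinations, both in
$M$ and in $\Pc M$. Thus each side consists of the sums $\sum_jt_ja_j$ with
$a_j\in A_j\in\cA$, $t_j\neq0$ and $\sum_jt_j=1$. In particular, the union of a
convex family is convex. Finally, $\bigcup(\cA+\cB)=\bigcup\cA+\bigcup\cB$ and
$\bigcup(\lambda\cA)=\lambda\bigcup\cA$ hold by the definitions of the operations.
\end{proof}

Write $\Delta[A]=\{\Delta_x\mid x\in A\}$. By Lemma~\ref{lem:Pc}(1), the first
equality in~\eqref{eq:chain} becomes
\begin{equation}\label{eq:linear}
  \delta_X(\Phi)=\sum_A\Phi(A)\,\cl{\Delta[A]}.
\end{equation}
In other words, \emph{$\delta_X$ is the linear map $\Sm\Pw X\to\Pc\Sm X$ that sends
$\Delta_A$ to the simplex $\cl{\Delta[A]}$}. The next fact is obtained
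in~\cite{BS22} from the criteria of Clementino, Hofmann and
Janelidze~\cite{CHJ14}. With~\eqref{eq:linear} it can be checked on generators.

\begin{prop}\label{prop:wdl}
$\delta$ is a weak distributive law of $\Pw$ over $\Sm$.
\end{prop}

\begin{proof}
By~\eqref{eq:linear} and Lemma~\ref{lem:Pc}, both sides of the naturality
equation and of \eqref{eq:W1}--\eqref{eq:W3} are linear maps from a free semimodule
to a semimodule of convex sets. So we compare them on Dirac functions.

For naturality in $f$, both sides send $\Delta_A$ to $\cl{\Delta[f[A]]}$.
Both sides of~\eqref{eq:W1} send $\Delta_x$ to $\{\Delta_x\}$. On $\Delta_\Phi$,
the left side of~\eqref{eq:W2} gives $\delta_X(\Phi)$ and the right side gives
\[
  \mu^\Sm_X\bigl[\,\cl{\Delta[\delta_X(\Phi)]}\,\bigr]
  =\cl{\delta_X(\Phi)}=\delta_X(\Phi).
\]
On $\Delta_\cA$, the left side of~\eqref{eq:W3} gives $\cl{\Delta[\bigcup\cA]}$.
By Lemma~\ref{lem:Pc}(3), the right side gives
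\[
  \bigcup\delta_X\bigl[\,\cl{\Delta[\cA]}\,\bigr]
  =\bigcup\cl{\{\delta_X(\Delta_A)\mid A\in\cA\}}
  =\cl{\textstyle\bigcup_{A\in\cA}\cl{\Delta[A]}}
  =\cl{\textstyle\Delta[\bigcup\cA]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The structure map $a\colon\Sm M\to M$ is linear, so~\eqref{eq:linear} gives
$a[\delta_M(\Phi)]=\sum_A\Phi(A)\cl A$. Taking $\Phi=\Delta_A$ shows that the
idempotent $e$ is the convex closure. This identifies $Y=\Pc M$, $\iota$ and
$\pi$. Taking $\Phi$ supported on convex sets shows that the structure map
in~\eqref{eq:recipe} is $\Phi\mapsto\sum_A\Phi(A)A$. In the other three formulas
of~\eqref{eq:recipe}, $\pi$ is applied to a set that is already convex, by
Lemma~\ref{lem:Pc}, and so can be omitted.
\end{proof}

\section{The Composite Monad and Its Presentation}\label{sec:composite}

Inserting Theorem~\ref{thm:lift} into the definition of the composite monad gives
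the following description.

\begin{thm}[{\cite[Theorem~5.1]{BS22}}]\label{thm:composite}
The composite monad sends $X$ to the set $\Pc\Sm X$ of convex subsets of $\Sm X$,
and a function $k$ to the direct image along $\Sm k$. Its unit is
$x\mapsto\{\Delta_x\}$, and its multiplication is
\[
  \cA\longmapsto\bigcup\alpha[\cA],\qquad\text{where}\quad
  \alpha(\Omega)=\sum_A\Omega(A)A\quad\text{for }\Omega\in\Sm\Pc\Sm X.
\]
\end{thm}

Call a \emph{model} a semimodule $L$ which is also a complete join-semilattice and
satisfies
\begin{equation}\label{eq:D}
  \lambda\bigsqcup B=\bigsqcup(\lambda B)\quad(\lambda\neq0),\qquad
  \bigsqcup B+\bigsqcup C=\bigsqcup(B+C)\tag{D}
\end{equation}
for all $B,C\subseteq L$. In a \emph{finitary model}, joins and~\eqref{eq:D} are
required only for finite, possibly empty, subsets. Homomorphisms are linear maps
preserving the required joins. Let $\Pfc\Sm X$ consist of the sets $\cl B$ with
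$B\subseteq\Sm X$ finite.

\begin{thm}[{\cite[Theorems~5.5 and~6.5]{BS22}}]\label{thm:pres}
The category of algebras of $\Pc\Sm$ is isomorphic to the category of models.
Moreover, $\Pfc\Sm$ is a submonad of $\Pc\Sm$, and its category of algebras is
isomorphic to the category of finitary models.
\end{thm}

\begin{proof}
We use a standard form of monadicity~\cite[Chapter~1]{Man76}: if every set has a
free algebra for an equational theory, whose operations may be infinitary, then
the category of algebras of the theory is isomorphic to that of the free-algebra
monad. It therefore suffices to identify the free models and their monad. We treat
both cases together. In the finitary one, read $\Pfc$ for $\Pc$, and take $B$, $C$
and $\cB$ finite.

Order $\Pc\Sm X$ by inclusion. By Lemmas~\ref{lem:sum} and~\ref{lem:Pc}, its
operations are computed on generating sets:
\begin{equation}\label{eq:ops}
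  \cl B+\cl C=\cl{B+C},\qquad\lambda\cl B=\cl{\lambda B},\qquad
  \bigsqcup_i\cl{B_i}=\cl{\bigcup_iB_i}.
\end{equation}
Minkowski sums and non-zero scalars distribute over unions, so it is a model.

Let $L$ be a model, $g\colon X\to L$ a function and $f\colon\Sm X\to L$ its linear
extension. By~\eqref{eq:D}, the semimodule operations of $L$ are monotone. Hence
$y_j\leq z$ and $\sum_jt_j=1$ imply $\sum_jt_jy_j\leq z$. So $f[B]$ and
$f[\cl B]=\cl{f[B]}$ have the same upper bounds, and
\[
  h(\cl B)=\bigsqcup f[B]
\]
is well defined. It is a homomorphism by~\eqref{eq:ops} and~\eqref{eq:D}, and
$h(\{\Delta_x\})=g(x)$. It is the only such homomorphism, because
$\cl B=\bigsqcup_{\varphi\in B}\{\varphi\}$ and each $\{\varphi\}$ is a linear
combination of the $\{\Delta_x\}$. Thus $\Pc\Sm X$ is free on $X$.

For $g(x)=\{\Delta_{k(x)}\}$, the map $h$ is the direct image along $\Sm k$. For $g$
the identity of $\Pc\Sm X$, we have $f=\alpha$, and Lemma~\ref{lem:Pc}(3) gives
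\[
  h(\cl\cB)=\cl{\bigcup\alpha[\cB]}=\bigcup\cl{\alpha[\cB]}=\bigcup\alpha[\cl\cB].
\]
So in both cases the free-model monad is given by the formulas of
Theorem~\ref{thm:composite}.
\end{proof}

\begin{rem}
Sections~\ref{sec:lifting} and~\ref{sec:composite} also hold for commutative
semirings without zero divisors that satisfy~\eqref{eq:N}, such as the Viterbi and
fuzzy semirings. Equation~\eqref{eq:chain} holds by
Proposition~\ref{prop:sharp}, and inverses were used only twice afterwards.
Lemma~\ref{lem:Pc}(1) now follows from commutativity. In Lemma~\ref{lem:Pc}(2),
replace $\nu^{-1}\kappa$ and $\nu^{-1}\lambda$ by the $s$ and $t$ given
by~\eqref{eq:N}.
\end{rem}

\section{Conclusions: Related and Future Work}

The statements of Theorems~\ref{thm:main}, \ref{thm:lift}, \ref{thm:composite}
and~\ref{thm:pres} are due to Bonchi and Santamaria~\cite{BS21,BS22}. Our
contribution is the proof through~\eqref{eq:chain}, together with
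Proposition~\ref{prop:sharp}, which we have not found in the literature.

The ingredients have clear precedents. For probability distributions, Goy and
Petri\c{s}an~\cite{GP20} describe the canonical law by choosing a distribution on
each set and averaging; see also~\cite{Ari25}. This is the analogue of the first
equality in~\eqref{eq:chain}. The case $\Phi=\Delta_A$ of that equality is
\cite[Lemma~4.3]{BS22}, where it comes after the main theorem. Lemma~\ref{lem:sum}
is the semiring version of a basic fact of convex geometry~\cite{Sch14}. Minkowski
operations on convex sets underlie Jacobs's monad~\cite{Jac08} and the presentation
of convex sets of distributions by Bonchi, Sokolova and Vignudelli~\cite{BSV22}.
A relative of Lemma~\ref{lem:sum} also appears in Appendix~C of~\cite{BS22}, where
it is proved with product coefficients and applied to finite generation. The
simplification comes from seeing that the main theorem is itself an instance of
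this lemma. A division condition akin to~\eqref{eq:N} governs the existence of
conditionals for semiring-valued distributions~\cite{Vac26}.

Goncharov et al.~\cite{GHNSW26} showed that an accessible functor has at most one
extension to relations. Since $\Sm$ is finitary, $\delta$ is therefore the only
weak distributive law $\Sm\Pw\to\Pw\Sm$. We have not revisited the order
enrichment of the Kleisli category studied in~\cite{BS22}. It would be interesting
to see how far the argument extends to weightings with infinite support, where
$\delta$ is no longer a finite Minkowski sum.

\end{document}
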